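\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{\mathsf{KL}\big({#1}\,\|\,{#2}\big)}
\newcommand{\KLs}[2]{\mathsf{KL}_s\big({#1}\,\|\,{#2}\big)}
\newcommand{\norm}[1]{\big\|{#1}\big\|}
\newcommand{\Q}[1]{Q^{(#1)}}
\newcommand{\V}[1]{V^{(#1)}}
\newcommand{\mut}[1]{\mu^{(#1)}}
\newcommand{\nut}[1]{\nu^{(#1)}}
\newcommand{\zt}[1]{\zeta^{(#1)}}
\newcommand{\bmu}[1]{\bar\mu^{(#1)}}
\newcommand{\bnu}[1]{\bar\nu^{(#1)}}
\newcommand{\bz}[1]{\bar\zeta^{(#1)}}

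\title{A Short Proof of Last-iterate Convergence of\\ Policy Optimization in Zero-Sum Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When two agents compete in a Markov game, each must improve its policy against value estimates that are themselves still being learned. Cen, Chi, Du and Xiao showed that this can be done in a single loop: the entropy-regularized optimistic multiplicative weights update (OMWU), paired with a slowly moving critic, converges linearly in the last iterate to the quantal response equilibrium. We give a short, self-contained proof of their theorem. Adding the signed error of the critic to each player's Kullback--Leibler divergence yields one potential that controls both policies and values, and convergence follows from one scalar recursion. The same two lemmas cover discounted and episodic games. In the discounted case the proof also gives more. The learning rate may be of order $(1-\gamma)^{3/2}$ instead of $(1-\gamma)^3/|\cS|$, so the unchanged algorithm finds an $\epsilon$-Nash equilibrium in $\tO\big((1-\gamma)^{-7/2}\epsilon^{-1}\big)$ iterations, whatever the number of states.
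\end{abstract}

\tableofcontents

\section{Introduction}

A two-player zero-sum Markov game \citep{shapley1953} is a family of matrix games, one for each state, whose payoffs depend on one another's values. Optimistic methods solve a single matrix game quickly and have short analyses. In a Markov game, however, errors in the values disturb the policies, and errors in the policies feed back into the values. This paper is about a simple way to control that feedback.

\subsection{Single-loop policy optimization for competitive RL}

Nested-loop methods avoid the feedback by freezing the values until every matrix game is nearly solved \citep{cen2021}. Single-loop methods move policies and values together \citep{wei2021}. Among the latter, the method of \citet{cen2023} treats the two players symmetrically and converges linearly, in the last iterate, to the quantal response equilibrium (QRE). With weak regularization it therefore approximates a Nash equilibrium (NE).

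Their proof for discounted games uses fifteen lemmas.\footnote{Numbered results of \citet{cen2023} refer to the arXiv version of October 2022.} It tracks three quantities by separate recursions: the policy error, the error of the $Q$-function, and the change of the $Q$-function between iterations. The last two recursions involve the whole history of the algorithm, and the system is solved by convolving three families of weights. The change of the $Q$-function at one state is charged to the movement of the policies at other states. This requires a change of measure, which puts the number of states, or a concentrability coefficient, into the learning rate.

\subsection{Our contributions}

We replace the three recursions by one. At each state, consider
\[
X_t=\tau\,\KL{\mu^\star}{\mut t}+V^\star-\V t,
\qquad
Y_t=\tau\,\KL{\nu^\star}{\nut t}+\V t-V^\star ,
\]
where $(\mut t,\nut t)$ are the policies, $\V t$ is the critic, $\tau$ is the regularization parameter and stars denote the QRE. The policies and the critic forget their past at the same rate, so each of $X_t$ and $Y_t$ satisfies a one-step inequality. Neither need be nonnegative. Their average, however, is a multiple of the policy error, and their lopsided averages bound the value error from both sides. We take the largest average over all states and a range of weights, with two small correction terms, and show that it decays geometrically.

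\begin{itemize}
\item For discounted games we prove Theorem~1 of \citet{cen2023}, with the same algorithm, initialization and contraction factor. Our bounds hold at every state and for a wider range of learning rates; see Table~\ref{tab:compare}. This answers their question of whether the learning rate can be enlarged without prior knowledge of the instance.
\item For episodic games, which they treat by a separate analysis, the same two lemmas give their Theorem~2 with its stated constants.
\end{itemize}
Beyond the equations that characterize the QRE, we use only Pinsker's inequality and Hoeffding's lemma.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\toprule
 & \citet{cen2023} & This work\\
\midrule
Recursions & three, coupled & one\\
Dependence on the past & all earlier iterations & two iterations\\
Change of measure over states & yes & no\\
Largest learning rate & $\frac{(1-\gamma)^3}{32000|\cS|}$ & $\frac{(1-\gamma)^{3/2}}{10}$\\
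Iterations for an $\epsilon$-QRE & $\tO\Big(\frac{|\cS|}{(1-\gamma)^4\tau}\log\frac1\epsilon\Big)$ & $\tO\Big(\frac{1}{(1-\gamma)^{5/2}\tau}\log\frac1\epsilon\Big)$\\
Iterations for an $\epsilon$-NE & $\tO\Big(\frac{|\cS|}{(1-\gamma)^5\epsilon}\Big)$ & $\tO\Big(\frac{1}{(1-\gamma)^{7/2}\epsilon}\Big)$\\
\bottomrule
\end{tabular}
\caption{Two analyses of the same algorithm, for a game with state space $\cS$ and discount factor $\gamma$.}
\label{tab:compare}
\end{table}

\subsection{Related works}

\paragraph{The original analysis.} Two devices below come from \citet{cen2023}. They combine the two players' inequalities with unequal weights in the proof of their Lemma~3, and in their episodic analysis they bound the change of the $Q$-function by two consecutive errors. In that Lemma~3, the divergences are summed over time and then discarded, and policy convergence is proved separately. Our observation is that, if the divergences are kept next to the signed value error, this one computation proves the entire theorem. Our passage from divergences to the duality gap follows theirs, which builds on \citet{cen2021} and \citet{wei2021}; we prove the version that we need.

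\paragraph{Optimism and potential functions.} Entropy-regularized OMWU for matrix games is due to \citet{cen2021}. Paying for prediction errors with the movement of the opponent is the argument of \citet{rakhlin2013} and \citet{syrgkanis2015}. For averaged policies in episodic games, \citet{zhang2022} bound the critic's error by weighted regrets, and \citet{yang2023} bound the movement of the policies by showing that the two regrets have a nearly nonnegative sum. The inequality $X_t+Y_t\ge0$ plays a similar part here. In single-agent problems, potentials that add a value gap to a divergence are familiar from policy mirror descent \citep{lan2023}.

\paragraph{Later work on Markov games.} Last-iterate guarantees have since been obtained for a homotopy method \citep{song2023} and under bandit feedback \citep{cai2023,zhang2026}. \citet{li2026} proposes a symmetric policy iteration that solves regularized matrix games in each round. \citet{ma2026} extends regularized OMWU to episodic networked games, using coupled recursions for the policy and value errors. These papers study other algorithms or other models, and we know of no other proof of the theorems of \citet{cen2023}.

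\subsection{Notations}

We write $\Delta(\cA)$ for the set of distributions on $\cA$, $\cH$ for the Shannon entropy and $\mathsf{KL}$ for the Kullback--Leibler divergence, with natural logarithms. For any array, $\|\cdot\|_\infty$ is the largest absolute value of an entry. The symbol $\tO$ omits logarithmic factors. For $x,y\in\Delta(\cA)$ and $w\in\mathbb{R}^{\cA}$, Pinsker's inequality and Hoeffding's lemma \citep{hoeffding1963} state, respectively, that
\[
\|x-y\|_1^2\le 2\,\KL xy,
\qquad
\log\sum_{a}y(a)e^{w(a)}\le\langle y,w\rangle+\tfrac12\|w\|_\infty^2 .
\]

\section{Algorithm and theory: the infinite-horizon setting}

\subsection{Problem formulation}

\paragraph{The regularized game.} The state space $\cS$ and the action spaces $\cA,\cB$ are finite. The game has rewards $r(s,a,b)\in[0,1]$, transition probabilities $P(s'|s,a,b)$ and a discount factor $\gamma\in[0,1)$. The max player uses a policy $\mu:\cS\to\Delta(\cA)$ and the min player a policy $\nu:\cS\to\Delta(\cB)$. The regularized value of the pair $\zeta=(\mu,\nu)$ is
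\[
V_\tau^{\mu,\nu}(s)=\E\Big[\sum_{i\ge0}\gamma^i\Big(r(s_i,a_i,b_i)+\tau\cH(\mu(s_i))-\tau\cH(\nu(s_i))\Big)\,\Big|\,s_0=s\Big].
\]
We keep the standing assumption of \citet{cen2023},
\begin{equation}\label{eq:tau}
0<\tau\le\frac1{\max\{1,\log|\cA|+\log|\cB|\}} .
\end{equation}
Put $(PV)(s,a,b)=\sum_{s'}P(s'|s,a,b)V(s')$, and view a function $Q$ on $\cS\times\cA\times\cB$ as a family of matrices $Q(s)$. For a matrix $G$ and distributions $x\in\Delta(\cA)$, $y\in\Delta(\cB)$, let
\[
f(G,x,y)=x^\top Gy+\tau\cH(x)-\tau\cH(y).
\]
We abbreviate $\KLs{\mu}{\mu'}=\KL{\mu(s)}{\mu'(s)}$ and $\KLs{\zeta}{\zeta'}=\KLs{\mu}{\mu'}+\KLs{\nu}{\nu'}$.

\paragraph{The equilibrium.} The regularized game has a unique policy pair $\zeta^\star=(\mu^\star,\nu^\star)$ that is a saddle point from every initial state, called the QRE \citep{mckelvey1995,cen2021}. Write $V^\star=V_\tau^{\mu^\star,\nu^\star}$ and $Q^\star=r+\gamma PV^\star$, leaving the dependence on $\tau$ implicit. At every state,
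\begin{equation}\label{eq:qre}
\begin{gathered}
\mu^\star(s)\propto\exp\big(Q^\star(s)\nu^\star(s)/\tau\big),\qquad
\nu^\star(s)\propto\exp\big(-Q^\star(s)^\top\mu^\star(s)/\tau\big),\\
V^\star(s)=f\big(Q^\star(s),\mu^\star(s),\nu^\star(s)\big).
\end{gathered}
\end{equation}
Exponentials, logarithms, powers and products of vectors are taken entrywise.

\paragraph{Goal.} A pair $\zeta=(\mu,\nu)$ is an $\epsilon$-QRE if its duality gap
\[
\mathsf{Gap}(\zeta)=\max_{s,\mu',\nu'}\big(V_\tau^{\mu',\nu}(s)-V_\tau^{\mu,\nu'}(s)\big)
\]
is at most $\epsilon$. It is an $\epsilon$-NE if the same holds with the entropy terms removed. Removing them raises the gap by at most $\tau(\log|\cA|+\log|\cB|)/(1-\gamma)$.

\subsection{The single-loop algorithm}

We recall Algorithm~1 of \citet{cen2023}. Given a policy learning rate $\eta>0$, set
\[
\alpha=\eta\tau,\qquad\beta=1-\alpha .
\]
The pairs $\zt0$ and $\bz0$ are uniform, $\Q0=0$, and $\V0=\tau(\log|\cA|-\log|\cB|)$. For $t\ge1$, compute
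\begin{equation}\label{eq:Q}
\Q t=r+\gamma P\V{t-1},
\end{equation}
and then, at each state $s$ (omitted from the notation),
\begin{subequations}\label{eq:local}
\begin{align}
\bmu t&\propto\big(\mut{t-1}\big)^\beta\exp\big(\eta\,\Q{t-1}\bnu{t-1}\big),&
\bnu t&\propto\big(\nut{t-1}\big)^\beta\exp\big(-\eta\,(\Q{t-1})^\top\bmu{t-1}\big),\label{eq:bar}\\
\mut t&\propto\big(\mut{t-1}\big)^\beta\exp\big(\eta\,\Q t\bnu t\big),&
\nut t&\propto\big(\nut{t-1}\big)^\beta\exp\big(-\eta\,(\Q t)^\top\bmu t\big),\label{eq:policy}\\
\V t&=\beta\V{t-1}+\alpha f\big(\Q t,\bmu t,\bnu t\big).\label{eq:V}
\end{align}
\end{subequations}
Thus $\bz t=(\bmu t,\bnu t)$ forecasts $\zt t=(\mut t,\nut t)$ from the previous payoffs, and $\alpha$ is the learning rate of the critic.

\subsection{Theoretical guarantees}

The main result is proved in Appendix~\ref{sec:discounted}.

\begin{theorem}\label{thm:discounted}
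Let $0<\eta\le(1-\gamma)^{3/2}/10$, and put $\kappa=1-(1-\gamma)\eta\tau/4$. For every $t\ge0$ and $s\in\cS$,
\begin{subequations}
\begin{align}
\max\Big\{\KLs{\zeta^\star}{\zt t},\ \tfrac12\KLs{\zeta^\star}{\bz t}\Big\}&\le\frac{6}{(1-\gamma)\tau}\,\kappa^t,\label{eq:main-kl}\\
\norm{\Q t-Q^\star}_\infty&\le\frac3{1-\gamma}\,\kappa^t,\label{eq:main-q}\\
\mathsf{Gap}\big(\bz t\big)&\le\frac{24}{(1-\gamma)^3\tau}\Big(\frac1{(1-\gamma)\tau}+\frac1\eta\Big)\kappa^t.\label{eq:main-gap}
\end{align}
\end{subequations}
\end{theorem}

\begin{itemize}
\item \textbf{Recovering the original theorem.} Theorem~1 of \citet{cen2023} assumes $\eta\le(1-\gamma)^3/(32000|\cS|)$. It bounds the averages over $s$ of $\KLs{\zeta^\star}{\zt t}$, $\frac12\KLs{\zeta^\star}{\bz t}$ and $3\eta\|\Q t(s)-Q^\star(s)\|_\infty$ by the first quantity below, and $\mathsf{Gap}(\bz t)$ by the second:
\[
\frac{3000}{(1-\gamma)^2\tau}\,\kappa^t,
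\qquad
\frac{6000|\cS|}{(1-\gamma)^3\tau}\max\Big\{\frac8{(1-\gamma)^2\tau},\frac1\eta\Big\}\,\kappa^t .
\]
All of these bounds follow from Theorem~\ref{thm:discounted}, since $\eta,\tau\le1$. So do the refinements for a general state distribution in their Theorems~3 and~4, because the coefficients that replace $|\cS|$ there are at least one.

\item \textbf{Iteration complexity.} With $\eta=(1-\gamma)^{3/2}/10$, the pair $\bz t$ is an $\epsilon$-QRE after
$\tO\big(\frac1{(1-\gamma)^{5/2}\tau}\log\frac1\epsilon\big)$ iterations. For $\epsilon\le1/(1-\gamma)$, the choice $\tau=\frac{(1-\gamma)\epsilon}{2\max\{1,\log|\cA|+\log|\cB|\}}$ gives an $\epsilon$-NE after
\[
\tO\Big(\frac1{(1-\gamma)^{7/2}\epsilon}\Big)
\]
iterations. Neither count depends on $|\cS|$, even logarithmically.
\end{itemize}

\section{Algorithm and theory: the finite-horizon setting}

\paragraph{The episodic game.} Rewards $r_h\in[0,1]$, transitions $P_h$ and policies now depend on a step $h\in\{1,\dots,H\}$. The value $V_{h,\tau}^{\mu,\nu}$ is the expected undiscounted sum of regularized rewards over steps $h,\dots,H$. The QRE satisfies \eqref{eq:qre} at each step, with $Q_h^\star=r_h+P_hV_{h+1}^\star$ and $V_{H+1}^\star=0$. We define $\mathsf{Gap}_h$ by using $V_{h,\tau}$ in place of $V_\tau$, and we continue to assume \eqref{eq:tau}.

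\paragraph{Method and convergence guarantee.} Algorithm~2 of \citet{cen2023} runs \eqref{eq:local} at every pair $(h,s)$ from the same initialization, with \eqref{eq:Q} replaced by\footnote{Their displayed update retains a factor $\gamma$. As in their definitions and proofs, it equals one in this setting.}
\[
\Q t_h=r_h+P_h\V{t-1}_{h+1},\qquad \V{t}_{H+1}\equiv0 .
\]
The following is their Theorem~2, which we prove in Appendix~\ref{sec:episodic}. We use the convention $0^0=1$.

\begin{theorem}\label{thm:episodic}
Let $0<\eta\le\frac1{8H}$, and put $T_h=(H-h)\lceil\frac{\log H}{\eta\tau}\rceil$ and $M=\max\{\frac{8H^2}\tau,\frac1\eta\}$. For every step $h$ and every $t\ge T_h$,
\begin{subequations}
\begin{align}
\norm{\Q t_h-Q_h^\star}_\infty&\le(1-\eta\tau)^{t-T_h}\,t^{H-h},\label{eq:epi-q}\\
\mathsf{Gap}_h\big(\bz t\big)&\le4M(1-\eta\tau)^{t-T_h}\Big(\frac{8H}\tau+6\eta\,t^{H-h+1}\Big).\label{eq:epi-gap}
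\end{align}
\end{subequations}
\end{theorem}

\section{Discussion}

The proof is short because the movement of the policies is paid for at the state where it occurs. States then interact only through the Bellman update \eqref{eq:Q}, which contracts in the sup norm. The exponent $3/2$ also has a simple source. Absorbing the prediction errors requires each player's weight in the potential to be at least of order $\eta^2/(1-\gamma)^2$, while preserving the contraction requires the smaller weight to be at most of order $1-\gamma$. We do not know whether a learning rate of order $1-\gamma$ suffices. If it did, with the same $\kappa$, the single-loop method would match the $\tO\big((1-\gamma)^{-3}\epsilon^{-1}\big)$ iterations of the nested-loop method of \citet{cen2021}.

\appendix

\section{Analysis for the infinite-horizon setting}\label{sec:discounted}

Set
\[
L=\frac1{1-\gamma},\qquad e_t=\norm{\Q t-Q^\star}_\infty,\qquad \delta_t=\norm{\Q t-\Q{t-1}}_\infty .
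\]

\paragraph{Range of the iterates.} Regularized rewards lie in $I_0=[-\tau\log|\cB|,\,1+\tau\log|\cA|]$. The interval $I=L\cdot I_0$ contains $I_0$, and by \eqref{eq:tau} its length is at most $2L$. If $V$ takes values in $I$, then the entries of $Q=r+\gamma PV$ and all values of $f(Q(s),\cdot,\cdot)$ lie in $I_0+\gamma I=I$. This applies to $V^\star$ and, by induction, to every $\V t$. Hence
\begin{equation}\label{eq:range}
\V t,\quad \Q t,\quad f(\Q t(s),\cdot,\cdot),\quad V^\star,\quad Q^\star,\quad f(Q^\star(s),\cdot,\cdot)\quad\text{take values in }I .
\end{equation}
In particular, \eqref{eq:V} gives $\|\V t-\V{t-1}\|_\infty\le2\alpha L$. Since also $\|\V0\|_\infty\le1$, we have
\begin{equation}\label{eq:drift}
e_t\le2L\quad(t\ge0),\qquad\delta_1\le2,\qquad\delta_t\le2\alpha L\quad(t\ge2).
\end{equation}

\paragraph{The potential.} Fix a number $\theta$ with
\begin{equation}\label{eq:theta}
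16\eta^2L^2\le\theta\le\tfrac14 .
\end{equation}
Note that this forces $\alpha\le\eta\le1/8$. At each state $s$, again omitted from the notation, define the prediction errors by $u_0=0$, $v_0=0$ and
\[
u_t=\eta\big(\Q t\bnu t-\Q{t-1}\bnu{t-1}\big),\qquad
v_t=\eta\big((\Q t)^\top\bmu t-(\Q{t-1})^\top\bmu{t-1}\big)\qquad(t\ge1).
\]
Let $D_t=\frac12(\|u_t\|_\infty^2+\|v_t\|_\infty^2)$, and recall
\[
X_t=\tau\,\KL{\mu^\star}{\mut t}+V^\star-\V t,\qquad
Y_t=\tau\,\KL{\nu^\star}{\nut t}+\V t-V^\star .
\]
The potential is
\begin{equation}\label{eq:potential}
\begin{gathered}
\Phi_t=\max_{s\in\cS}\ \max_{\theta\le\lambda\le1-\theta}\phi_t(s,\lambda),\qquad\text{where}\\
\phi_t(s,\lambda)=\lambda X_t+(1-\lambda)Y_t+\tau D_t+\theta\alpha\tau\,\KL{\bz t}{\zeta^\star}.
\end{gathered}
\end{equation}
The last term of $\phi_t$ is needed only for the duality gap.

\paragraph{Key lemmas.} The first lemma says that $\Phi_t$ controls every error of interest, and the second gives its recursion. Both assume \eqref{eq:theta}.

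\begin{lemma}\label{lem:control}
For all $t\ge0$, $s\in\cS$, $x\in\Delta(\cA)$ and $y\in\Delta(\cB)$,
\begin{subequations}
\begin{gather}
(1-2\theta)\norm{\V t-V^\star}_\infty\le\Phi_t,\label{eq:control-v}\\
\max\Big\{\KLs{\zeta^\star}{\zt t},\ \tfrac12\KLs{\zeta^\star}{\bz t}\Big\}\le\frac2\tau\,\Phi_t,\label{eq:control-kl}\\
\left.\begin{aligned}
&f\big(Q^\star(s),x,\bnu t(s)\big)-V^\star(s)\\
&V^\star(s)-f\big(Q^\star(s),\bmu t(s),y\big)
\end{aligned}\right\}\le\Big(\frac{4L^2}{\tau^2}+\frac1{\theta\alpha}\Big)\Phi_t.\label{eq:control-gap}
\end{gather}
\end{subequations}
\end{lemma}

\begin{lemma}\label{lem:step}
We have $\max\{\Phi_0,\Phi_1\}\le3\beta L$, and for $t\ge2$,
\[
\Phi_t\le\beta\,\Phi_{t-1}+\alpha\Big[e_t+12\eta^2L\,(e_t+e_{t-1})\Big].
\]
\end{lemma}

The proofs are in Appendix~\ref{sec:lemmas}.

\paragraph{Proof of Theorem~\ref{thm:discounted}.} Take $\theta=(1-\gamma)/4$, so that $\kappa=1-\theta\alpha\ge\max\{\beta,1-2\theta\}$. The hypothesis on $\eta$ reads $25\eta^2L^2\le\theta$. Thus \eqref{eq:theta} holds, and $12\eta^2L\le\theta/2$. Since $\gamma=1-4\theta\le(1-2\theta)^2$, the update \eqref{eq:Q} and the bound \eqref{eq:control-v} give
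\begin{equation}\label{eq:bellman}
e_t\le\gamma\norm{\V{t-1}-V^\star}_\infty\le(1-2\theta)\,\Phi_{t-1}\qquad(t\ge1).
\end{equation}

We claim that $\Phi_t\le3L\kappa^t$ for all $t$. Lemma~\ref{lem:step} covers $t=0,1$. Let $t\ge2$, and suppose that the claim holds at all earlier times. By \eqref{eq:bellman}, $e_t\le(1-2\theta)\,3L\kappa^{t-1}$ and $e_{t-1}\le3L\kappa^{t-1}$. Lemma~\ref{lem:step} then yields
\[
\Phi_t\le3L\kappa^{t-1}\big[1-\alpha+\alpha(1-2\theta)+\alpha\theta\big]=3L\kappa^t,
\]
which proves the claim. Now \eqref{eq:main-kl} follows from \eqref{eq:control-kl}, and \eqref{eq:main-q} follows from \eqref{eq:bellman} and $e_0\le2L$.

For the duality gap, the Bellman equation of a pair $(\mu,\nu)$ can be written as
\begin{equation}\label{eq:evaluation}
V_\tau^{\mu,\nu}(s)-V^\star(s)=f\big(Q^\star(s),\mu(s),\nu(s)\big)-V^\star(s)+\gamma\,\E\big[V_\tau^{\mu,\nu}(s')-V^\star(s')\big],
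\end{equation}
where $s'$ is the state following $s$ under $(\mu,\nu)$. Take $\nu=\bnu t$, apply \eqref{eq:control-gap} and maximize over $s$. For every $\mu$ this gives
\[
\max_s\Big(V_\tau^{\mu,\bnu t}(s)-V^\star(s)\Big)\le L\Big(\frac{4L^2}{\tau^2}+\frac{4L}{\eta\tau}\Big)\cdot3L\kappa^t .
\]
Taking $\mu=\bmu t$ instead and reversing signs gives the same bound on $V^\star(s)-V_\tau^{\bmu t,\nu}(s)$ for every $s$ and $\nu$. The sum of the two bounds is \eqref{eq:main-gap}.\qed

\section{Analysis for the finite-horizon setting}\label{sec:episodic}

Take $L=H$, $I=H\cdot I_0$ and $\theta=1/4$, so that \eqref{eq:theta} is the hypothesis $\eta\le1/(8H)$. The range argument of Appendix~\ref{sec:discounted} now places the quantities in \eqref{eq:range} at step $h$ in $(H-h+1)I_0\subseteq I$. Hence \eqref{eq:range} and \eqref{eq:drift} hold at each step. The proofs of Lemmas~\ref{lem:control} and~\ref{lem:step} use only these bounds, \eqref{eq:tau}, \eqref{eq:qre}, \eqref{eq:local} and \eqref{eq:theta}. Both lemmas therefore apply at each step $h$, to the potential $\Phi_{h,t}$ defined by \eqref{eq:potential} and the error $e_{h,t}=\|\Q t_h-Q_h^\star\|_\infty$. In place of \eqref{eq:bellman}, we get from \eqref{eq:control-v} that
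\begin{equation}\label{eq:bellman-epi}
e_{H,t}=0,\qquad e_{h,t}\le2\,\Phi_{h+1,t-1}\quad(h<H),\qquad\text{for all }t\ge1 .
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:episodic}.} Write $k=H-h$. We show by induction on $t$ that, for all $h$,
\begin{equation}\label{eq:potential-epi}
\Phi_{h,t}\le3H\beta^t(1+3\alpha t)^k .
\end{equation}
Lemma~\ref{lem:step} covers $t=0,1$. Let $t\ge2$. If $k=0$, the lemma gives $\Phi_{H,t}\le\beta\Phi_{H,t-1}$, as required. If $k\ge1$, then $H\ge2$, so $\alpha\le1/16$ and $12\eta^2H\le3/32$. Put $z=1+3\alpha(t-1)$. By \eqref{eq:bellman-epi}, both $e_{h,t}$ and $e_{h,t-1}$ are at most $6H\beta^{t-2}z^{k-1}$, and so
\[
\Phi_{h,t}\le3H\beta^tz^{k-1}\Big(z+\frac{19\alpha}{8\beta^2}\Big)\le3H\beta^t(z+3\alpha)^k .
\]
This proves \eqref{eq:potential-epi}.

The factor in \eqref{eq:control-gap} is at most $9M/(2\tau)$. Unrolling the undiscounted form of \eqref{eq:evaluation} over steps $h,\dots,H$, once for each player, gives
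\begin{equation}\label{eq:gap-epi}
\mathsf{Gap}_h\big(\bz t\big)\le\frac{9M}\tau\sum_{j=h}^H\Phi_{j,t}\le\frac{27(k+1)HM}\tau\,\beta^t(1+3\alpha t)^k .
\end{equation}

It remains to compare constants. For $k=0$, \eqref{eq:epi-q} follows from $e_{H,0}\le1$ and \eqref{eq:bellman-epi}, while \eqref{eq:epi-gap} follows from \eqref{eq:gap-epi} because $27\le32$. For $k\ge1$ and $t\ge T_h$, we have $\alpha t\ge\alpha T_h\ge\log H\ge2/3$ and $\alpha\le1/16$. Consequently
\[
H\le e^{\alpha T_h}\le\beta^{-T_h},\qquad t\ge10,\qquad1+3\alpha t\le\tfrac92\alpha t\le\tfrac9{32}t,\qquad\frac1\tau\le\tfrac32\eta t .
\]
By \eqref{eq:bellman-epi} and \eqref{eq:potential-epi}, $e_{h,t}\le6H\beta^{t-1}t^{k-1}\le\beta^{t-T_h}t^k$, which is \eqref{eq:epi-q}. Since $27(k+1)(9/32)^k\le16$ for $k\ge1$, the right side of \eqref{eq:gap-epi} is at most $24\eta M\beta^{t-T_h}t^{k+1}$, which gives \eqref{eq:epi-gap}.\qed

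\section{Proof of key lemmas}\label{sec:lemmas}

We fix a state $s$ and omit it from the notation. Three elementary facts serve both proofs.

First, subtracting the midpoint of $I$ from every entry of a matrix does not change its action on a difference of distributions. By \eqref{eq:range}, if $G$ is $\Q t$, $Q^\star$ or the transpose of either, then for all distributions $y,y'$,
\begin{equation}\label{eq:lipschitz}
\|G(y-y')\|_\infty\le L\|y-y'\|_1 .
\end{equation}

Second, by \eqref{eq:qre}, $Q^\star\nu^\star$ and $(Q^\star)^\top\mu^\star$ equal $\tau\log\mu^\star$ and $-\tau\log\nu^\star$ up to constant vectors. Expanding $x^\top Q^\star y$ around $(\mu^\star,\nu^\star)$ therefore gives
\begin{equation}\label{eq:saddle}
f(Q^\star,x,y)-V^\star=(x-\mu^\star)^\top Q^\star(y-\nu^\star)-\tau\,\KL x{\mu^\star}+\tau\,\KL y{\nu^\star}.
\end{equation}

Third, let $y$ be a positive distribution and $y'\propto y\,e^w$. For any distribution $x$, Hoeffding's lemma gives
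\[
\KL x{y'}-\KL xy=\log\sum_ay(a)e^{w(a)}-\langle x,w\rangle\le\langle y-x,w\rangle+\tfrac12\|w\|_\infty^2 .
\]
The right side equals $\frac12\|w\|_\infty^2$ when $x=y$. In general it is at most $\frac12\|x-y\|_1^2+\|w\|_\infty^2\le\KL xy+\|w\|_\infty^2$. By \eqref{eq:bar} and \eqref{eq:policy}, $\mut t\propto\bmu te^{u_t}$ and $\nut t\propto\bnu te^{-v_t}$. Apply the first bound with $y$ a component of $\bz t$, and the second with $y$ a component of $\zt t$. For all $t\ge0$ we obtain
\begin{equation}\label{eq:tilt}
\KL{\bz t}{\zt t}\le D_t,\qquad\tfrac12\KL{\zeta^\star}{\bz t}\le\KL{\zeta^\star}{\zt t}+D_t .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:control}}

The quantity $\phi_t(s,\lambda)$ is $(1-2\lambda)(\V t-V^\star)$ plus nonnegative terms. The choices $\lambda=\theta$ and $\lambda=1-\theta$ give \eqref{eq:control-v}. The choice $\lambda=1/2$ gives
\begin{equation}\label{eq:half}
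\frac\tau2\,\KL{\zeta^\star}{\zt t}+\tau D_t+\theta\alpha\tau\,\KL{\bz t}{\zeta^\star}\le\Phi_t,
\end{equation}
and \eqref{eq:control-kl} follows by \eqref{eq:tilt}. Finally, use \eqref{eq:saddle}, \eqref{eq:lipschitz} and Pinsker's inequality, and maximize the resulting quadratic in $\|x-\mu^\star\|_1$:
\begin{align*}
f\big(Q^\star,x,\bnu t\big)-V^\star
&\le L\|x-\mu^\star\|_1\norm{\bnu t-\nu^\star}_1-\frac\tau2\|x-\mu^\star\|_1^2+\tau\,\KL{\bnu t}{\nu^\star}\\
&\le\frac{L^2}{2\tau}\norm{\bnu t-\nu^\star}_1^2+\tau\,\KL{\bnu t}{\nu^\star}\\
&\le\frac{L^2}\tau\,\KL{\nu^\star}{\bnu t}+\tau\,\KL{\bnu t}{\nu^\star}.
\end{align*}
The first term is at most $4L^2\Phi_t/\tau^2$ by \eqref{eq:control-kl}, and the second is at most $\Phi_t/(\theta\alpha)$ by \eqref{eq:half}. Exchanging the players gives the other half of \eqref{eq:control-gap}.\qed

\subsection{Proof of Lemma~\ref{lem:step}}

\paragraph{Step 1: one inequality for each player.} Let $t\ge1$. The function
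\[
x\ \longmapsto\ \tau\,\KL x{\mut t}-\beta\tau\,\KL x{\mut{t-1}}+\alpha f\big(\Q t,x,\bnu t\big)
\]
is constant on $\Delta(\cA)$. Indeed, the coefficient of $\cH(x)$ is $\tau(-1+\beta+\alpha)=0$, and the vector $-\log\mut t+\beta\log\mut{t-1}+\eta\Q t\bnu t$ is constant by \eqref{eq:policy}. Equating the values at $x=\mu^\star$ and $x=\bmu t$, and using the critic's update \eqref{eq:V}, we get
\begin{multline*}
\tau\,\KL{\mu^\star}{\mut t}-\beta\tau\,\KL{\mu^\star}{\mut{t-1}}+\alpha f\big(\Q t,\mu^\star,\bnu t\big)\\
=\tau\,\KL{\bmu t}{\mut t}-\beta\tau\,\KL{\bmu t}{\mut{t-1}}+\V t-\beta\V{t-1}.
\end{multline*}
By \eqref{eq:saddle}, $f(\Q t,\mu^\star,\bnu t)\ge V^\star+\tau\,\KL{\bnu t}{\nu^\star}-e_t$. By \eqref{eq:tilt}, $\KL{\bmu t}{\mut t}\le D_t$. Writing $\alpha V^\star=V^\star-\beta V^\star$, we arrive at the first of the inequalities
\begin{align*}
X_t-\beta X_{t-1}+\alpha\tau\,\KL{\bnu t}{\nu^\star}&\le\alpha e_t+\tau D_t-\beta\tau\,\KL{\bmu t}{\mut{t-1}},\\
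Y_t-\beta Y_{t-1}+\alpha\tau\,\KL{\bmu t}{\mu^\star}&\le\alpha e_t+\tau D_t-\beta\tau\,\KL{\bnu t}{\nut{t-1}}.
\end{align*}
The second follows by exchanging the players, which replaces $(Q,V)$ by $(-Q^\top,-V)$. Average the two with weights $\lambda$ and $1-\lambda$, both at least $\theta$, and add $\tau D_t-\beta\tau D_{t-1}$ to each side. Since all divergences are nonnegative,
\begin{equation}\label{eq:mixed}
\phi_t(s,\lambda)-\beta\phi_{t-1}(s,\lambda)\le\alpha e_t+\tau\Big[2D_t-\beta D_{t-1}-\beta\theta\,\KL{\bz t}{\zt{t-1}}\Big].
\end{equation}

\paragraph{Step 2: the prediction error.} Split
\[
u_t/\eta=\big(\Q t-\Q{t-1}\big)\bnu{t-1}+\Q t\big(\bnu t-\nut{t-1}\big)+\Q t\big(\nut{t-1}-\bnu{t-1}\big).
\]
By \eqref{eq:lipschitz} and Pinsker's inequality,
\[
\|u_t\|_\infty^2\le3\eta^2\delta_t^2+6\eta^2L^2\Big[\KL{\bnu t}{\nut{t-1}}+\KL{\bnu{t-1}}{\nut{t-1}}\Big].
\]
Adding the corresponding bound for $v_t$ and using \eqref{eq:tilt} gives
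\[
2D_t\le6\eta^2\delta_t^2+6\eta^2L^2\Big[\KL{\bz t}{\zt{t-1}}+D_{t-1}\Big].
\]
By \eqref{eq:theta}, $6\eta^2L^2\le\beta\theta\le\beta$, so the bracket in \eqref{eq:mixed} is at most $6\eta^2\delta_t^2$. Maximizing over $s$ and $\lambda$, and using $\tau\le1$, we conclude that
\begin{equation}\label{eq:onestep}
\Phi_t\le\beta\,\Phi_{t-1}+\alpha e_t+6\eta^2\delta_t^2\qquad(t\ge1).
\end{equation}
For $t\ge2$, bound one factor $\delta_t$ by $2\alpha L$, using \eqref{eq:drift}, and the other by $e_t+e_{t-1}$. This is the stated recursion.

\paragraph{Step 3: the initial values.} The initial policies are uniform, so $\KL{\mu^\star}{\mut0}\le\log|\cA|$ and $\KL{\nu^\star}{\nut0}\le\log|\cB|$. With the choice of $\V0$ and \eqref{eq:saddle}, this gives
\begin{gather*}
X_0\le V^\star+\tau\log|\cB|,\qquad Y_0\le\tau\log|\cA|-V^\star,\\
\tau\,\KL{\bz0}{\zeta^\star}=f\big(Q^\star,\mu^\star,\bnu0\big)-f\big(Q^\star,\bmu0,\nu^\star\big).
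\end{gather*}
Each right side is a difference of two points of $I$, and so is at most $2L$. As $D_0=0$, we get $\Phi_0\le2L+2\theta\alpha L\le2L+L/16$. Then \eqref{eq:onestep} and \eqref{eq:drift} give
\[
\Phi_1\le\beta\,\Phi_0+2\alpha L+24\eta^2\le2L+\frac L{16}+\frac38 .
\]
Both bounds are below $21L/8$, which is at most $3\beta L$.\qed

\end{document}
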